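\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sD}{\mathscr D}
\newcommand{\sS}{\mathscr S}
\newcommand{\sP}{\mathscr P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cut}{\mathsf{MaxCut}_\kappa}

\title[Max $\kappa$-cut with arbitrary kernels]{Max $\kappa$-cut on inhomogeneous random graphs:\\ arbitrary kernels and the optimal error term}
\author{Claude}
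\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the Max $\kappa$-cut per vertex of a sparse inhomogeneous random graph through a Potts spin glass, up to an additive error of $25\log\kappa$. This holds for every integrable kernel and every value of the degree parameter $c$, and the bound is optimal up to the constant. We also show that, for every kernel, the term of order $\sqrt c$ is given by a zero temperature Parisi formula. The main tool is a comparison principle: replacing bounded independent disorder by Gaussian disorder changes an expected maximum over a finite set $T$ by at most $24\log|T|$.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about networks ask for a partition of the vertices that optimizes a count of edges. A basic example is the Max $\kappa$-cut of a graph $G$, denoted $\cut(G)$: the largest number of edges whose ends receive different colors in a coloring of the vertices with $\kappa$ colors. The problem is NP-hard, and its value on random graphs serves as a benchmark for algorithms. It is also the ground state problem of the antiferromagnetic Potts model, which on a random graph of large degree behaves like a mean field spin glass.

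Dembo, Montanari and Sen \cite{DMS} made this connection rigorous for $\kappa=2$. They proved that the maximum cut per vertex of $G(N,c/N)$ is
\begin{equation}\label{eq:DMS}
\frac c4+\mathsf P_*\sqrt{\frac c4}+o(\sqrt c),
\end{equation}
where $\mathsf P_*$ is the ground state energy of the Sherrington--Kirkpatrick model. Sen \cite{Sen} treated all $\kappa$, using Panchenko's formula for the Potts spin glass \cite{PPotts}, which was later simplified by Bates and Sohn \cite{BS}. Jagannath, Ko and Sen \cite{JKS} extended the expansion to inhomogeneous graphs. Their Theorem 1 assumes that the kernel is constant on finitely many blocks and positive definite, and its error is again $o(\sqrt c)$. Other positive semidefinite kernels are approached there by a discretization whose number of blocks depends on $c$.

Two recent developments bear on this problem. Ho \cite{Ho} proved that the free energy of a vector spin glass converges without any convexity assumption, and Chen, Ho and Issa \cite{CHI} identified the limit through a Hamilton--Jacobi equation. On the sparse side, Panchenko \cite{PMP} proved the M\'ezard--Parisi formula for the antiferromagnetic Potts model on the homogeneous graph $G(N,c/N)$. To our knowledge, no bounded error term has been obtained even in \eqref{eq:DMS}. In this paper we remove both assumptions on the kernel and reduce the error to a constant.

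We use the version of the model of \cite{BJR} considered in \cite{JKS}. A \emph{kernel} is a symmetric function $K\ge0$ in $L^1([0,1]^2)$. Let $I_i=((i-1)/N,i/N]$ and let $K_N(i,j)$ be the average of $K$ over $I_i\times I_j$. The graph $G_N$ on $[N]$ contains the edges $\{i,j\}$ independently, with probabilities $\min\{cK_N(i,j)/N,1\}$. By the Efron--Stein inequality, $\cut(G_N)$ has variance $O(N)$, so we study
\[
M_N(c)=\frac1N\,\E\,\cut(G_N).
\]

We identify the colors with the basis vectors $e_1,\dots,e_\kappa$ of $\R^\kappa$, and a configuration $\sigma\in\Sigma_N=\{e_1,\dots,e_\kappa\}^N$ with the function equal to $\sigma_i$ on $I_i$. A \emph{profile} is a measurable map $d$ from $[0,1]$ to the probability vectors in $\R^\kappa$. The set $\sD$ of profiles is compact and metrizable in the weak topology of $L^2$. The uniform profile is $u=(1/\kappa,\dots,1/\kappa)$. For bounded functions with vector or matrix values, set
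\[
B(f,g)=\iint K(x,y)\ip{f(x)}{g(y)}\de x\de y,\qquad B(f)=B(f,f),\qquad (Kf)(x)=\int K(x,y)f(y)\de y,
\]
with the Euclidean or Frobenius inner product. We call $K$ \emph{positive semidefinite} if $B(f)\ge0$ for all bounded $f$. The mean cut of a profile is
\[
\cC(d)=\tfrac12\bigl(\|K\|_1-B(d)\bigr).
\]
Approximating $K$ in $L^1$ by step functions shows that $\cC$ is continuous on $\sD$. Let $\cC_*$ be its maximum and $\sD_*$ its set of maximizers.

Our results involve two spin glass quantities, defined in Section \ref{sec:potts}: a free energy $\cF(c)$, and a constrained ground state energy $\cP(d)$ given by a Parisi formula.

\begin{theo}\label{thm:main}
For every kernel $K$, every $\kappa\ge2$ and every $c>0$,
\begin{equation}\label{eq:main1}
\limsup_{N\to\infty}\Bigl|M_N(c)-\frac c2\|K\|_1-\frac12\cF(c)\Bigr|\le25\log\kappa.
\end{equation}
If $K$ is positive semidefinite, then also
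\begin{equation}\label{eq:main2}
\limsup_{N\to\infty}\Bigl|M_N(c)-\frac c2\Bigl(1-\frac1\kappa\Bigr)\|K\|_1-\sqrt c\,\cP(u)\Bigr|\le25\log\kappa.
\end{equation}
\end{theo}

In the setting of \cite{JKS}, the bound \eqref{eq:main2} replaces $o(\sqrt c)$ by a constant and removes the optimization over color proportions. For a general kernel the spin glass behind $\cF(c)$ is not convex, and the classical Parisi formula is not available for it. Nevertheless, such a formula always governs the term of order $\sqrt c$.

\begin{theo}\label{thm:expansion}
For every kernel $K$ and every $\kappa\ge2$, as $c\to\infty$,
\[
\limsup_{N\to\infty}\Bigl|M_N(c)-c\,\cC_*-\sqrt c\max_{d\in\sD_*}\cP(d)\Bigr|=o(\sqrt c).
\]
\end{theo}

Neither error term can be improved in this generality.

\begin{prop}\label{prop:sharp}
\textup{(1)} There is an absolute constant $a>0$ such that, for $K\equiv1$ and every $\kappa\ge2$, the left sides of \eqref{eq:main1} and \eqref{eq:main2} are at least $a\log\kappa$ for some $c>0$.

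\textup{(2)} Let $\kappa=2$. For every function $g(c)=o(\sqrt c)$ there is a bounded kernel for which the left side in Theorem \ref{thm:expansion} is at least $g(c)$ for all large $c$.
\end{prop}

\begin{remark}
Part (1) concerns bounds that are uniform in $c$. We do not identify the term of order one for a fixed kernel as $c\to\infty$. Nor do we prove that $M_N(c)$ converges at fixed $c$ for a general kernel; Theorem \ref{thm:main} only confines its limit points to an interval of length $50\log\kappa$.
\end{remark}

\subsection{The inhomogeneous Potts model}\label{sec:potts}

With independent standard Gaussians $g_{ij}$, let
\[
H_N(\sigma)=\frac1{\sqrt{2N}}\sum_{i,j=1}^N\sqrt{K_N(i,j)}\,g_{ij}\ip{\sigma_i}{\sigma_j},
\qquad\text{so that}\qquad
\E H_N(\sigma)H_N(\sigma')=\frac N2B(\sigma\sigma'^{\mathsf T}).
\]
Each unordered pair thus has a coupling of variance $K_N(i,j)/N$. This normalization absorbs a factor $1/2$ in the formula of \cite{JKS}. Define
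\begin{equation}\label{eq:F}
\cF(c)=\lim_{N\to\infty}\cF_N(c),\qquad
\cF_N(c)=\frac1N\E\log\sum_{\sigma\in\Sigma_N}\exp\bigl(2\sqrt c\,H_N(\sigma)-cNB(\sigma)\bigr).
\end{equation}
The subtracted term is half the variance of $2\sqrt c\,H_N(\sigma)$, so this is a free energy with the usual self-overlap correction. When $K$ has finitely many equal blocks, its limit is given by the formula of \cite{CHI}. The limit for any other kernel follows by continuity in $L^1$ (Lemma \ref{lem:F}).

The upper and lower ground state energies at a profile $d$ are
\[
\cE^+(d)=\inf_U\limsup_{N\to\infty}\frac1N\E\max_{\sigma\in\Sigma_N\cap U}H_N(\sigma),\qquad
\cE^-(d)=\inf_U\liminf_{N\to\infty}\frac1N\E\max_{\sigma\in\Sigma_N\cap U}H_N(\sigma),
\]
where $U$ ranges over the open neighborhoods of $d$. Independent rounding of $d$ shows that $\Sigma_N\cap U$ is nonempty for large $N$. Associate with $d$ the objects
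\[
A(x)=\{k:d_k(x)>0\},\qquad \tau_k(x)=e_k-d(x),\qquad \Gamma(x)=\operatorname{diag}(d(x))-d(x)d(x)^{\mathsf T},
\]
and let $V(x)$ be the span of $\{\tau_k(x):k\in A(x)\}$. This is the range of $\Gamma(x)$, and consists of the vectors supported on $A(x)$ with sum zero. We call $d$ \emph{stable} if $B(v)\ge0$ for every bounded measurable $v$ with $v(x)\in V(x)$ for all $x$.

The Parisi functional has as parameters an integer $r\ge1$, a bounded measurable $\lambda:[0,1]\to\R^\kappa$, and sequences
\begin{equation}\label{eq:params}
0<m_1\le\dots\le m_r<\infty,\qquad 0\preceq Q_0(x)\preceq\dots\preceq Q_r(x)=\Gamma(x),
\end{equation}
where the $Q_\ell$ are measurable functions with values in the symmetric $\kappa\times\kappa$ matrices. Put $h_\ell=K(dd^{\mathsf T}+Q_\ell)$ and $h_{-1}=0$. For each $x$, let $z_0,\dots,z_r$ be independent centered Gaussian vectors with covariances $h_\ell(x)-h_{\ell-1}(x)$, and let $z$ be their sum. Define
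\begin{equation}\label{eq:recursion}
\Phi_r=\max_{k\in A(x)}\ip{\lambda(x)+z}{\tau_k(x)},\qquad
\Phi_{\ell-1}=\frac1{m_\ell}\log\E_\ell\exp(m_\ell\Phi_\ell),
\end{equation}
where $\E_\ell$ integrates $z_\ell$. Finally, set
\begin{equation}\label{eq:parisi}
\sP(m,Q,\lambda)=\int_0^1\E\Phi_0(x)\de x-\frac14\sum_{\ell=1}^rm_\ell\bigl(B(Q_\ell)-B(Q_{\ell-1})\bigr),
\qquad \cP(d)=\inf_{r,m,Q,\lambda}\sP(m,Q,\lambda).
\end{equation}

\begin{theo}\label{thm:parisi}
If $d$ is stable, then $\cE^+(d)=\cE^-(d)=\cP(d)$. Every $d\in\sD_*$ is stable, and if $K$ is positive semidefinite then every profile is stable.
\end{theo}

A variational formula for the ground state energy of this model was left as a question in \cite{JKS}. For Ising spins and one species, see Auffinger and Chen \cite{AC}.

\subsection{A comparison principle}

The passage from the graph to the spin glass rests on the following inequality, whose bound depends on neither the number of variables nor their variances.

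\begin{theo}\label{thm:comparison}
Let $T$ be a nonempty finite set, and let $a_t\in\R$ and $b_t\in[0,1]^n$ for $t\in T$. Let $X_1,\dots,X_n$ be independent and centered with $|X_e|\le1$, and let $\gamma_1,\dots,\gamma_n$ be independent centered Gaussians with the same variances. Then
\[
\Bigl|\E\max_{t\in T}\bigl(a_t+\ip X{b_t}\bigr)-\E\max_{t\in T}\bigl(a_t+\ip\gamma{b_t}\bigr)\Bigr|\le24\log|T|.
\]
\end{theo}

The order $\log|T|$ is optimal: for random signs, $a_t=0$ and $\{b_t\}=\{0,1\}^n$, the two expectations are $n/2$ and $n/\sqrt{2\pi}$. The standard approach applies Lindeberg's method, or a related interpolation, to a soft maximum \cite{Tal,CH,Cha,DMS,Sen,Sha}. With two matching moments it gives an error of order $(\sum_e\E|X_e|^3)^{1/3}(\log|T|)^{2/3}$, which for cuts is $c^{1/3}$ per vertex. Gaussian approximation in Kolmogorov distance is a different question, for which see \cite{CCKK}.

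Our proof combines Lindeberg's method with two other known ideas. The first is that Gibbs weights are log-concave functions of the disorder. This is used for concentration of overlaps in \cite{Ho,CHI}, where it is attributed to Aronow and Lopatto. Here it bounds the third derivative in each replacement step by a Fisher information. The second is the reweighting step of the Blahut--Arimoto algorithm \cite{Ari,Bla}. We perform it after each replacement, and its gain pays for the error.

\subsection{Applications}

\begin{exam}[Erd\H{o}s--R\'enyi graphs]
For $K\equiv1$, the bound \eqref{eq:main2} replaces the error in \eqref{eq:DMS}, and in its extension to $\kappa$ colors \cite{Sen}, by $O(\log\kappa)$. At the dense end, Theorem \ref{thm:comparison} shows that the expected ground state energies per spin of the Sherrington--Kirkpatrick model with Gaussian and with $\pm1$ couplings differ by $O(N^{-1/2})$.
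\end{exam}

\begin{exam}[Rank one and Dubins kernels]
The kernel $w(x)w(y)$, with $0\le w\in L^1$, is positive semidefinite. So is $1/\max\{x,y\}=1+\int_0^1\one(x\le t)\one(y\le t)t^{-2}\de t$. Thus \eqref{eq:main2} applies to both, although they may be unbounded.
\end{exam}

\begin{exam}[An indefinite block model]
Take $\kappa=2$ and three equal blocks, with $K=1$ between blocks and $K=0$ within them. Then $\cC_*=2/9$. A maximizing profile gives opposite pure colors to two blocks and is arbitrary on the third. In \eqref{eq:parisi} we then have $B(Q_\ell)=0$, and $h_\ell$ is one third of the identity on the third block. The best profile is uniform there, and Theorem \ref{thm:expansion} gives the value $2c/9+\sqrt c/(3\sqrt{3\pi})+o(\sqrt c)$.
\end{exam}

\subsection{Outline}
Section \ref{sec:comparison} proves Theorem \ref{thm:comparison}. Section \ref{sec:prelim} shows that maximizing profiles are stable and collects continuity estimates. In Section \ref{sec:finite} we treat finitely many species. After the spins are centered, stability is exactly the convexity needed to apply the known Parisi formula. Section \ref{sec:continuum} passes to general kernels and proves Theorem \ref{thm:parisi}. Section \ref{sec:cuts} proves the results on cuts.

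\section{Gaussian Comparison -- Adaptive Interpolation}\label{sec:comparison}

We begin with the estimate for one coordinate. Let $\beta>0$, let $w_t>0$ and $b_t\in[0,1]$ for $t\in T$, and let $(\eta_t)_{t\in T}$ be a centered Gaussian vector, possibly degenerate. For $x\in\R$, define
\[
\psi(x)=\frac1\beta\E\log\sum_tw_te^{\beta(b_tx+\eta_t)},\qquad
\pi_t(x)=\frac{w_te^{\beta(b_tx+\eta_t)}}{\sum_sw_se^{\beta(b_sx+\eta_s)}},\qquad p_t(x)=\E\pi_t(x).
\]
Let $\phi(x)=(\sqrt{p_t(x)})_{t\in T}$, and let $J(x)=\sum_tp_t'(x)^2/p_t(x)=4|\phi'(x)|^2$.

\begin{lem}\label{lem:fisher}
For all $x$, we have $|\psi'''(x)|\le J(x)$ and $|\phi''(x)|\le\beta|\phi'(x)|$.
\end{lem}

\begin{proof}
Write $\eta$ as a linear image of a standard Gaussian vector $g$. Then $\log\pi_t$ is an affine function of $(x,g)$ minus a convex one. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}, the function $\ell_t=\log p_t$ is concave. Since $\sum_tp_t=1$,
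\begin{equation}\label{eq:balance}
0=\sum_tp_t''=\sum_tp_t\bigl(\ell_t''+\ell_t'^2\bigr),\qquad\text{so}\qquad \sum_tp_t|\ell_t''|=\sum_tp_t\ell_t'^2=J.
\end{equation}
Hence $\sum_t|p_t''|\le2J$. From $\psi'=\sum_tb_tp_t$ we get $\psi'''=\sum_t(b_t-\frac12)p_t''$, which gives the first bound.

Next, $(\log\pi_t)'=\beta(b_t-\sum_s\pi_sb_s)$ lies in $[-\beta,\beta]$, and $(\log\pi_t)''=-\beta^2\operatorname{Var}_\pi(b)\ge-\beta^2/4$. Under the law of $g$ tilted by $\pi_t$, the quantity $\ell_t'$ is the mean of $(\log\pi_t)'$, and $\ell_t''$ is the mean of $(\log\pi_t)''$ plus the variance of $(\log\pi_t)'$. Therefore $|\ell_t'|\le\beta$ and $-\beta^2/4\le\ell_t''\le0$. In the expression $\phi_t''=\sqrt{p_t}\,(\ell_t''/2+\ell_t'^2/4)$ the two terms have opposite signs. Using \eqref{eq:balance},
\[
|\phi''|^2\le\sum_tp_t\Bigl(\frac{\ell_t''^2}4+\frac{\ell_t'^4}{16}\Bigr)\le\frac{\beta^2}{16}\sum_tp_t\bigl(|\ell_t''|+\ell_t'^2\bigr)=\frac{\beta^2}2|\phi'|^2.\qedhere
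\]
\end{proof}

\begin{lem}\label{lem:step}
Let $\beta=1/16$. Let $X$ be centered with $|X|\le1$, and let $\gamma$ be a centered Gaussian with the same variance. Then for every $y\in\R^T$,
\[
|\E\psi(X)-\E\psi(\gamma)|\le\frac1{2\beta}\E|\phi(X)-y|^2.
\]
\end{lem}

\begin{proof}
Let $v\le1$ be the common variance. By Lemma \ref{lem:fisher} and Gr\"onwall's inequality,
\[
J(x)\le e^{|x|/8}J(0),\qquad |\phi'(x)-\phi'(0)|\le(e^{|x|/16}-1)|\phi'(0)|.
\]
We have $\E|X|^3e^{|X|/8}\le2v$. By the Cauchy--Schwarz inequality, $\E|\gamma|^3e^{|\gamma|/8}\le v(30e^{1/32})^{1/2}\le6v$. Taylor's formula at $0$ therefore gives
\[
|\E\psi(X)-\E\psi(\gamma)|\le\tfrac43\,vJ(0).
\]
On $[-1,1]$ we have $|\phi'(x)-\phi'(0)|\le|\phi'(0)|/8$, so $|\phi(x)-\phi(x')|^2\ge\frac34|x-x'|^2|\phi'(0)|^2$. With $X'$ an independent copy of $X$,
\[
\frac1{2\beta}\E|\phi(X)-y|^2\ge4\,\E|\phi(X)-\phi(X')|^2\ge6v|\phi'(0)|^2=\tfrac32\,vJ(0).\qedhere
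\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Take $X$ and $\gamma$ independent, let $\beta=1/16$, and put
\[
W^k=(X_1,\dots,X_k,\gamma_{k+1},\dots,\gamma_n).
\]
Fix $\theta\in\{\frac12,-\frac12\}$. We construct strictly positive probability vectors $\nu_0,\dots,\nu_n$ on $T$, with $\nu_0$ uniform and $\nu_k$ a function of $X_1,\dots,X_k$, and follow
\[
S_k=\frac1\beta\E\log\sum_t\nu_k(t)^\theta\exp\beta\bigl(a_t+\ip{W^k}{b_t}\bigr).
\]
Suppose that $\nu=\nu_{k-1}$ has been defined, and condition on $X_1,\dots,X_{k-1}$. Form $\psi$, $\pi$, $p$ and $\phi$ from the coefficients $b_t(k)$ and
\[
w_t=\nu(t)^\theta\exp\beta\Bigl(a_t+\sum_{e<k}X_eb_t(e)\Bigr),\qquad \eta_t=\sum_{e>k}\gamma_eb_t(e).
\]
Set $\nu_k=p(X_k)$. Since the $X_e$ are bounded, these weights stay bounded away from zero by induction, so all the expectations are finite. The conditional value of $S_{k-1}$ is $\E\psi(\gamma_k)$. That of $S_k$ is $\E[\psi(X_k)+D(X_k)]$, where
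\[
D(x)=\frac1\beta\E\log\sum_t\pi_t(x)\Bigl(\frac{p_t(x)}{\nu(t)}\Bigr)^\theta.
\]
Note that $\sum_t\sqrt{p_t\nu(t)}=1-\frac12|\phi-\sqrt\nu|^2$. For $\theta=-\frac12$, Jensen's inequality gives
\[
D\le\frac1\beta\log\sum_t\sqrt{p_t\nu(t)}\le-\frac1{2\beta}|\phi-\sqrt\nu|^2.
\]
For $\theta=\frac12$, two applications of it give
\[
D\ge\frac1{2\beta}\sum_tp_t\log\frac{p_t}{\nu(t)}\ge-\frac1\beta\log\sum_t\sqrt{p_t\nu(t)}\ge\frac1{2\beta}|\phi-\sqrt\nu|^2.
\]
By Lemma \ref{lem:step} with $y=\sqrt\nu$, the sequence $S_k$ is nonincreasing when $\theta=-\frac12$ and nondecreasing when $\theta=\frac12$.

Let $E_X$ and $E_\gamma$ be the two expected maxima, and let $L=\log|T|$. The choice $\theta=-\frac12$ yields
\[
E_X\le S_n\le S_0\le E_\gamma+24L.
\]
Since $\sum_t\sqrt{\nu_n(t)}\le\sqrt{|T|}$, the choice $\theta=\frac12$ yields
\[
E_\gamma-8L\le S_0\le S_n\le E_X+8L.\qedhere
\]
\end{proof}

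\section{Stability and Continuity}\label{sec:prelim}

\begin{lem}\label{lem:stable}
Every $d\in\sD_*$ is stable. If $d$ is stable, then $B(Q)\ge0$ for every bounded matrix-valued $Q$ whose columns at $x$ lie in $V(x)$.
\end{lem}

\begin{proof}
Let $v(x)\in V(x)$ be bounded, and let $v^\delta$ be $v$ times the indicator of $\{x:\min_{k\in A(x)}d_k(x)\ge\delta\}$. For small $\eps$, both $d\pm\eps v^\delta$ are profiles. Since $d$ minimizes $B$ on $\sD$,
\[
2\eps^2B(v^\delta)=B(d+\eps v^\delta)+B(d-\eps v^\delta)-2B(d)\ge0.
\]
Let $\delta\to0$. The second claim follows from $B(Q)=\sum_kB(Qe_k)$.
\end{proof}

\begin{lem}\label{lem:variance}
Let $\emptyset\ne S\subset\Sigma_N$, $a_\sigma\in\R$ and $b_\sigma(e)\in[0,1]$. Let $\gamma_e$ be independent centered Gaussians. Changing their variances from $v_e$ to $v_e'$ changes $\E\max_{\sigma\in S}(a_\sigma+\sum_e\gamma_eb_\sigma(e))$ by at most
\[
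\Bigl(2N\log\kappa\sum_e|v_e-v_e'|\Bigr)^{1/2}.
\]
The same holds with $\log\sum\exp$ in place of $\max$. In particular, replacing $K$ by $K'$ in $H_N$ changes $N^{-1}\E\max_{S}(a_\sigma+H_N(\sigma))$ by at most $(\|K-K'\|_1\log\kappa)^{1/2}$.
\end{lem}

\begin{proof}
Use the same standard Gaussians for both processes. At each $\sigma$ their difference has variance at most $\sum_e(\sqrt{v_e}-\sqrt{v_e'})^2\le\sum_e|v_e-v_e'|$. Apply the Gaussian maximal inequality to these at most $\kappa^N$ differences.
\end{proof}

\begin{lem}\label{lem:F}
The limit \eqref{eq:F} exists for every kernel, and is a continuous function of $K\in L^1$.
\end{lem}

\begin{proof}
We use the following part of \cite[Theorem 1.1]{CHI}; see also \cite{Ho}. Let $\mu$ be a probability measure on the unit ball of $\R^D$. Let $H$ be a centered Gaussian process on $\R^{D\times n}$ with covariance $n\xi(\omega\omega'^{\mathsf T}/n)$, where $\xi$ is a polynomial with $\xi(0)=0$. Then for every $t\ge0$,
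\[
\frac1n\E\log\int\exp\bigl(\sqrt{2t}\,H(\omega)-tn\xi(\omega\omega^{\mathsf T}/n)\bigr)\mu^{\otimes n}(\mathrm d\omega)
\]
converges as $n\to\infty$.

Suppose first that $K$ takes values $K_{ss'}$ on a grid of $M$ equal blocks, and that $N=Mn$. Group the sites into $n$ groups with one site from each block, and regard each group, scaled by $M^{-1/2}$, as a unit vector in $\R^{M\kappa}$. Then $H_N$ has the above form, with $\xi(R)=\frac M2\sum_{s,s'}K_{ss'}\ip{R^{s}}{R^{s'}}$, where $R^s$ are the diagonal blocks of $R$. Taking $t=2c$ shows that $\cF_{Mn}(c)$ converges. By Lemma \ref{lem:variance}, adding fewer than $M$ sites changes $\cF_N(c)$ by $o(1)$. The same lemma shows that replacing $K$ by $K'$ changes $\cF_N(c)$ by at most $c\|K-K'\|_1+2(c\|K-K'\|_1\log\kappa)^{1/2}$. Both claims follow.
\end{proof}

We will also use the positive temperature version of \eqref{eq:parisi}. For $m_r\le\beta$, let $\sP_\beta$ be obtained by replacing the terminal condition in \eqref{eq:recursion} with
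\[
\Phi_r=\frac1\beta\log\sum_{k\in A(x)}\exp\beta\ip{\lambda(x)+z}{\tau_k(x)}.
\]
Let $\cP_\beta(d)$ be its infimum over the parameters with $m_r\le\beta$. For such parameters, $\sP\le\sP_\beta\le\sP+(\log\kappa)/\beta$. Consequently
\begin{equation}\label{eq:zero}
\lim_{\beta\to\infty}\cP_\beta(d)=\cP(d).
\end{equation}
With the conventions $m_0=0$ and $m_{r+1}=\beta$, summation by parts gives
\begin{equation}\label{eq:parts}
-\sum_{\ell=1}^rm_\ell\bigl(B(Q_\ell)-B(Q_{\ell-1})\bigr)=\sum_{\ell=0}^r(m_{\ell+1}-m_\ell)B(Q_\ell)-\beta B(Q_r).
\end{equation}

Finally, we recall the standard derivative formulas for the recursion. They follow from its representation by Ruelle probability cascades and Gaussian integration by parts; see \cite[Theorems 2.9 and 4.4]{Pbook} and \cite[Section 5]{CM}. Let $A$ be a finite set, and let $\zeta_0,\dots,\zeta_r$ be independent centered Gaussian vectors in $\R^A$ such that $\zeta_0+\dots+\zeta_\ell$ has covariance $q_\ell$. Write $\Phi(q,a)=\E\Phi_0$ for the recursion started from
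\[
\Phi_r=\frac1\beta\log\sum_{k\in A}\exp\beta\Bigl(a_k+\sum_\ell\zeta_\ell(k)\Bigr).
\]
Let $\widetilde\E$ denote expectation with density $\prod_{\ell=1}^r\exp m_\ell(\Phi_\ell-\Phi_{\ell-1})$. Let $\pi_r$ be the probability vector proportional to the summands in $\Phi_r$, and let $\pi_\ell=\widetilde\E[\pi_r\mid\zeta_0,\dots,\zeta_\ell]$. Then
\begin{equation}\label{eq:da}
\nabla_a\Phi=\widetilde\E\pi_r,\qquad 0\preceq\nabla_a^2\Phi\preceq\beta I.
\end{equation}
Along a segment of increasing sequences $q$, with velocity $\dot q$,
\begin{equation}\label{eq:dq}
\dot\Phi=\frac\beta2\sum_k\dot q_r(k,k)\,\widetilde\E\pi_r(k)-\frac12\sum_{\ell=0}^r(m_{\ell+1}-m_\ell)\,\widetilde\E\ip{\pi_\ell}{\dot q_\ell\pi_\ell}.
\end{equation}
In particular,
\begin{equation}\label{eq:lip}
|\Phi(q,a)-\Phi(q',a)|\le\beta\max_{\ell,k,k'}|q_\ell(k,k')-q'_\ell(k,k')|.
\end{equation}
The integrand of $\sP_\beta$ at $x$ is $\Phi(q,a)$ with $A=A(x)$, $q_\ell(k,k')=\ip{\tau_k}{h_\ell\tau_{k'}}$ and $a_k=\ip\lambda{\tau_k}$.

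\section{The Parisi Formula for Finitely Many Species}\label{sec:finite}

In this section, $\sS$ is a finite partition of $[0,1]$ into measurable sets $s$ of measure $|s|>0$, called species. The kernel is constant on each $s\times s'$, and $d$ takes the value $d^s$ on $s$. All parameters are constant on species, and $\cP_\beta^\sS$ denotes the infimum of $\sP_\beta$ over such parameters. We assume that
\begin{equation}\label{eq:Sstable}
B(v)\ge0\quad\text{whenever $v$ is constant on species and $v(x)\in V(x)$.}
\end{equation}
As in Lemma \ref{lem:stable}, this extends to matrices with columns in $V(x)$. Let $\Sigma_N^\eps$ be the set of configurations whose average over each species $s$ is within $\eps$ of $d^s$.

\begin{prop}\label{prop:finite}
As $\eps\downarrow0$, the upper and lower limits in $N$ of $N^{-1}\E\max_{\Sigma_N^\eps}H_N$ converge to a common value $\cE^\sS$. For every $\beta>0$,
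\[
\cP_\beta^\sS-\frac{\log\kappa}\beta\le\cE^\sS\le\cP_\beta^\sS.
\]
\end{prop}

Assign to site $i$ a species $s(i)$ having the largest intersection with $I_i$. The total measure of the sets $I_i\setminus s(i)$ tends to zero. By Lemma \ref{lem:variance}, we may therefore replace $K_N(i,j)$ by the value of $K$ on $s(i)\times s(j)$, and averages over $s$ by averages over the sites with $s(i)=s$, at a cost of $o(1)$.

\subsection{The centered model}
Let $\Sigma_N'$ be the set of configurations that use only colors in the support of $d^{s(i)}$ at each site $i$. For $\sigma\in\Sigma_N'$, the centered spin $\bar\sigma_i=\sigma_i-d^{s(i)}$ lies in the space $V^{s(i)}$. Define
\[
R^s(\sigma,\sigma')=\frac1{|s|N}\sum_{i:s(i)=s}\bar\sigma_i\bar\sigma_i'^{\mathsf T},\qquad \xi(R)=\frac12B(R)+B(dd^{\mathsf T},R).
\]
By \eqref{eq:Sstable}, the function $\xi$ is convex on $\prod_sV^s\otimes V^s$. It gives the covariance $N\xi(R(\sigma,\sigma'))$ of the process
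\[
\bar H_N(\sigma)=\frac1{\sqrt{2N}}\sum_{i,j}\sqrt{K_N(i,j)}\,g_{ij}\ip{\bar\sigma_i}{\bar\sigma_j}+\sum_i\ip{y_i}{\bar\sigma_i},
\]
where the $y_i$ are further independent centered Gaussian vectors, with covariance equal to the value of $K(dd^{\mathsf T})$ on $s(i)$.

We apply the Parisi formula for multi-species vector spins with convex covariance, due to H.-B.~Chen \cite[Proposition 6.1]{Chen}, which extends \cite[Proposition 8.1]{CM}. We use it with spins in the spaces $V^s$, and restrict to step paths by continuity. It states that for $\lambda\in\prod_sV^s$ the limit
\begin{equation}\label{eq:Lambda}
\Lambda(\lambda)=\lim_{N\to\infty}\frac1{\beta N}\E\log\sum_{\sigma\in\Sigma_N'}\exp\beta\Bigl(\bar H_N(\sigma)-\frac{\beta N}2\xi(R(\sigma,\sigma))+\sum_i\ip{\lambda^{s(i)}}{\bar\sigma_i}\Bigr)
\end{equation}
exists and equals $\inf_{r,m,Q}\Psi(m,Q,\lambda)$. Here $0<m_1\le\dots\le m_r\le\beta$, and $0\preceq Q_0\preceq\dots\preceq Q_r$ are symmetric matrices in $V^s\otimes V^s$, with \emph{no constraint on $Q_r$}. With $h_\ell=K(dd^{\mathsf T}+Q_\ell)$ as before, the functional is
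\[
\Psi(m,Q,\lambda)=\int_0^1\Phi(q,a)\de x+\frac14\sum_{\ell=0}^r(m_{\ell+1}-m_\ell)B(Q_\ell),
\]
where
\[
q_\ell(k,k')=\ip{\tau_k}{h_\ell\tau_{k'}},\qquad a_k=\ip\lambda{\tau_k}-\frac\beta2q_r(k,k).
\]

\begin{lem}\label{lem:endpoint}
We have $\inf_\lambda\Lambda(\lambda)+\frac\beta2\xi(\Gamma)=\cP_\beta^\sS$.
\end{lem}

\begin{proof}
Suppose first that $Q_r=\Gamma$. The function $k\mapsto q_r(k,k)$ has mean $\ip{h_r}\Gamma$ under $d$, so it equals $\ip{h_r}\Gamma+\ip{\lambda'}{\tau_k}$ for some $\lambda'\in V$ not depending on $\lambda$. Also
\[
\xi(\Gamma)-\int\ip{h_r}\Gamma\de x=-\tfrac12B(\Gamma).
\]
Together with \eqref{eq:parts}, this gives
\[
\Psi(m,Q,\lambda)+\tfrac\beta2\xi(\Gamma)=\sP_\beta\bigl(m,Q,\lambda-\tfrac\beta2\lambda'\bigr).
\]
If only $Q_r\preceq\Gamma$, append the matrix $\Gamma$ to the sequence with parameter $\beta$. This leaves $\Psi$ unchanged, because the additional Gaussian integral cancels the change in $a$. It remains to show that the joint infimum of $\Psi$ may be restricted to $Q_r\preceq\Gamma$.

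By continuity we may fix $0<m_1<\dots<m_r<\beta$. Fix also $L\ge1$, and minimize $\Psi$ over $\lambda$ and over the compact convex set of sequences with $\operatorname{tr}Q_r^s\le L$ for all $s$. A minimizer $(Q,\lambda)$ exists: we have $\Phi(q,a)\ge\max_ka_k$, and $\max_{k\in A}\ip\lambda{\tau_k}$ is coercive on $V$ because $d_k>0$ for $k\in A$.

In each species, let $\mu_\ell=\sum_k\pi_\ell(k)\tau_k$ and $P_\ell=\widetilde\E\mu_\ell\mu_\ell^{\mathsf T}$. Optimality in $\lambda$ and \eqref{eq:da} give $\widetilde\E\pi_r=d$. Since $(\mu_\ell)$ is a martingale,
\[
0\preceq P_0\preceq\dots\preceq P_r\preceq\sum_kd_k\tau_k\tau_k^{\mathsf T}=\Gamma.
\]
As $\operatorname{tr}\Gamma\le1$, the sequence $P$ lies in the set over which we minimize. Differentiate $\Psi$ along the segment from $Q$ to $P$. The first term in \eqref{eq:dq} cancels against the derivative of $a$, and we obtain
\[
0\le\frac12\sum_{\ell=0}^r(m_{\ell+1}-m_\ell)\bigl(B(Q_\ell,P_\ell-Q_\ell)-B(P_\ell,P_\ell-Q_\ell)\bigr)=-\frac12\sum_{\ell=0}^r(m_{\ell+1}-m_\ell)B(P_\ell-Q_\ell).
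\]
By \eqref{eq:Sstable}, each $B(P_\ell-Q_\ell)$ vanishes. The Cauchy--Schwarz inequality for $B$ then gives $B(P_\ell-Q_\ell,S)=0$ for all $S\in\prod_sV^s\otimes V^s$. Hence $B(P_\ell)=B(Q_\ell)$, and $P$ and $Q$ produce the same matrices $q_\ell$. Thus $\Psi(m,P,\lambda)=\Psi(m,Q,\lambda)$. Since $L$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Imposing the proportions}
The following differentiability argument is in the spirit of Chen's treatment of the self-overlap correction \cite{ChenPotts}.

\begin{proof}[Proof of Proposition \ref{prop:finite}]
The function $\Lambda$ is convex by \eqref{eq:Lambda}. By \eqref{eq:da}, it is an infimum of functions with uniformly bounded Hessians, so it is also semiconcave, and therefore differentiable. Keeping a single configuration in \eqref{eq:Lambda} shows that it is coercive. Let $\lambda_*$ be a minimizer.

Fix $\eps>0$. For large $N$, the set $\Sigma_N'\setminus\Sigma_N^\eps$ is covered by a fixed finite family of sets of the form
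\[
\Bigl\{\sigma:\sum_i\ip{v^{s(i)}}{\bar\sigma_i}\ge\delta N\Bigr\},\qquad v\in\prod_sV^s,\quad\delta>0.
\]
The free energy \eqref{eq:Lambda} at $\lambda_*$, restricted to one of these sets, has upper limit at most $\Lambda(\lambda_*+\eta v)-\eta\delta$ for every $\eta>0$. For small $\eta$ this is less than $\Lambda(\lambda_*)$, since $\nabla\Lambda(\lambda_*)=0$. By Gaussian concentration, the free energy restricted to $\Sigma_N'\cap\Sigma_N^\eps$ converges to $\Lambda(\lambda_*)$.

On this set, up to errors $O(\eps)+o(1)$, the term involving $\lambda_*$ vanishes per site, $\xi(R(\sigma,\sigma))=\xi(\Gamma)$, and the average of $\sigma\sigma'^{\mathsf T}$ over $s$ is $d^s(d^s)^{\mathsf T}+R^s(\sigma,\sigma')$. The last fact gives
\[
N^{-1}\E H_N(\sigma)H_N(\sigma')=\tfrac12B(dd^{\mathsf T})+\xi(R(\sigma,\sigma'))+O(\eps)+o(1).
\]
The constant term corresponds to a centered Gaussian variable not depending on $\sigma$, which does not affect the free energy. Gaussian interpolation between $H_N$ and $\bar H_N$, together with Lemma \ref{lem:endpoint}, now gives, for fixed $\beta$,
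\[
\frac1{\beta N}\E\log\sum_{\sigma\in\Sigma_N'\cap\Sigma_N^\eps}e^{\beta H_N(\sigma)}=\cP_\beta^\sS+O(\eps)+o(1).
\]
The left side exceeds the corresponding ground state energy by an amount in $[0,(\log\kappa)/\beta]$.

To remove the restriction to $\Sigma_N'$, map $\sigma\in\Sigma_N^\eps$ to $\tilde\sigma\in\Sigma_N'\cap\Sigma_N^{C\eps}$ by recoloring the $O(\eps N)$ sites whose color is not allowed. Since $K$ is bounded here, $H_N(\sigma)-H_N(\tilde\sigma)$ has variance $O(\eps N)$, and its expected maximum is $O(\sqrt\eps N)$. Both limits in the proposition therefore lie in $[\cP_\beta^\sS-(\log\kappa)/\beta,\cP_\beta^\sS]$. As $\beta$ is arbitrary, they coincide.
\end{proof}

\section{Proof of the Ground State Formula}\label{sec:continuum}

Now let $K$ be any kernel and let $d$ be stable. Let $\sS_n$ be the common refinement of the dyadic partition of level $n$ and the level sets of $x\mapsto A(x)$, with null sets discarded. Let $K^n$ and $d^n$ be the averages of $K$ and $d$ over the cells. By martingale convergence, $K^n\to K$ in $L^1$ and $d^n\to d$ almost everywhere. Moreover, $d^n(x)$ has support $A(x)$. The kernels $K^n$ and $K$ define the same form $B$ on functions constant on cells, so $(K^n,d^n)$ satisfies \eqref{eq:Sstable}. Write $\cE^n$ and $\cP_\beta^n$ for the corresponding quantities in Proposition \ref{prop:finite}, and $\Gamma^n$ for the matrix associated with $d^n$.

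\begin{lem}\label{lem:converge}
For each $\beta>0$, we have $\cP_\beta^n\to\cP_\beta(d)$.
\end{lem}

\begin{proof}
Given parameters for $(K,d)$, average $Q_\ell$ and $\lambda$ over the cells of $\sS_n$. The average of $\Gamma$ is at most $\Gamma^n$, so appending $\Gamma^n$ with parameter $\beta$ gives admissible parameters for $(K^n,d^n)$. These converge boundedly and almost everywhere to the original parameters with the last matrix repeated, and the matrices $h_\ell$ converge in $L^1$. By \eqref{eq:da} and \eqref{eq:lip}, the functionals converge. Hence $\limsup_n\cP_\beta^n\le\cP_\beta(d)$.

Conversely, take any parameters $(m,Q^n,\lambda)$ for $(K^n,d^n)$, constant on cells. Let
\[
\theta_n(x)=\min_{k\in A(x)}d_k(x)/d^n_k(x),
\]
which lies in $(0,1]$ and tends to $1$ almost everywhere. Since $\ip v{\Gamma v}=\min_{t\in\R}\sum_kd_k(v_k-t)^2$, we have $\Gamma\succeq\theta_n\Gamma^n$. For $(K,d)$, use the same $\lambda$ and the matrices $Q_\ell=\theta_nQ_\ell^n$, followed by $\Gamma$ with parameter $\beta$. Repeat the last matrix of $Q^n$ so that the two sequences have the same length. Then
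\[
\max_\ell|Q_\ell-Q_\ell^n|+|d-d^n|\le\delta_n:=C_\kappa\bigl(1-\theta_n+|d-d^n|\bigr).
\]
Put $\Delta_n=\|K-K^n\|_1+\iint K(x,y)\delta_n(y)\de x\de y$, which tends to zero by dominated convergence. The two sequences $q$ and $q^n$ satisfy $\int\max_\ell|q_\ell-q_\ell^n|\de x\le C_\kappa\Delta_n$. The values of $B(Q_\ell)$ in the two models also differ by at most $C_\kappa\Delta_n$.

Passing from $d^n$ to $d$ adds $\ip\lambda{d^n-d}$ to every coordinate of $a$, and hence to $\Phi$. This term has integral zero, because $\lambda$ is constant on cells. By \eqref{eq:lip} and \eqref{eq:parts}, the two functionals differ by at most $C_\kappa\beta\Delta_n$, uniformly in the parameters. Thus $\cP_\beta(d)\le\cP_\beta^n+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parisi}]
Lemma \ref{lem:stable} shows that maximizers are stable, and the claim for positive semidefinite kernels is immediate. Let $d$ be stable. The constraints that define $\Sigma_N^\eps$ for $\sS_n$ describe a neighborhood of $d$. By Lemma \ref{lem:variance},
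\[
\cE^+(d)\le\cE^n+(\|K-K^n\|_1\log\kappa)^{1/2}.
\]
Conversely, any neighborhood $U$ of $d$ contains one defined by finitely many test functions in $L^2$. These are approximated in $L^2$ by their cell averages. So for each large $n$ there is $\eps>0$ with $\Sigma_N^\eps\subset U$ for all $N$, and Lemma \ref{lem:variance} gives $\cE^-(d)\ge\limsup_n\cE^n$. Hence $\cE^+(d)=\cE^-(d)=\lim_n\cE^n$. By Proposition \ref{prop:finite} and Lemma \ref{lem:converge},
\begin{equation}\label{eq:sandwich}
\cP_\beta(d)-\frac{\log\kappa}\beta\le\cE^\pm(d)\le\cP_\beta(d).
\end{equation}
Let $\beta\to\infty$ and use \eqref{eq:zero}.
\end{proof}

\section{Proofs for the Cut Problem}\label{sec:cuts}

Consider the Gaussian optimization problem
\[
Z_N(c)=\frac1N\E\max_{\sigma\in\Sigma_N}\bigl(cN\cC(\sigma)+\sqrt c\,H_N(\sigma)\bigr).
\]

\begin{lem}\label{lem:graph}
For every kernel and every $c>0$, we have $\limsup_N|M_N(c)-Z_N(c)|\le24\log\kappa$.
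\end{lem}

\begin{proof}
For $e=\{i,j\}$, let $y_e=cK_N(i,j)/N$, $p_e=\min\{y_e,1\}$ and $b_\sigma(e)=\one(\sigma_i\ne\sigma_j)$. Apply Theorem \ref{thm:comparison} with $T=\Sigma_N$, with $X_e$ the centered indicator of the edge $e$, and with $a_\sigma=\sum_ep_eb_\sigma(e)$. This gives, for every $N$,
\[
\Bigl|\E\,\cut(G_N)-\E\max_\sigma\sum_e(p_e+\gamma_e)b_\sigma(e)\Bigr|\le24N\log\kappa,
\]
where $\gamma_e$ has variance $p_e(1-p_e)$. Both $p_e$ and $p_e(1-p_e)$ are within $y_e\min\{y_e,1\}$ of $y_e$. Since $K_N\to K$ in $L^1$, uniform integrability gives $\sum_ey_e\min\{y_e,1\}=o(N)$. By Lemma \ref{lem:variance}, we may thus replace both the means and the variances by $y_e$, at a cost of $o(N)$. Then $\sum_ey_eb_\sigma(e)=cN\cC(\sigma)$. Up to centered variables not depending on $\sigma$, the process $\sum_e\gamma_eb_\sigma(e)$ has the law of $\sqrt c\,H_N$.
\end{proof}

\begin{lem}\label{lem:laplace}
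For every kernel and every $c>0$,
\[
\sup_{d\in\sD}\bigl(c\,\cC(d)+\sqrt c\,\cE^-(d)\bigr)\le\liminf_NZ_N(c)\le\limsup_NZ_N(c)\le\max_{d\in\sD}\bigl(c\,\cC(d)+\sqrt c\,\cE^+(d)\bigr).
\]
\end{lem}

\begin{proof}
For the lower bound, restrict to a small neighborhood of $d$ and use the continuity of $\cC$. The function $\cE^+$ is upper semicontinuous by definition, and takes values in $[0,(\|K\|_1\log\kappa)^{1/2}]$, so the maximum on the right is attained. Given $\delta>0$, each $d$ has an open neighborhood on which $\cC\le\cC(d)+\delta$, and whose ground state energy has upper limit at most $\cE^+(d)+\delta$. Finitely many of these cover $\sD$. Since $H_N$ has variance $O(N)$, Gaussian concentration lets us exchange the expectation and the maximum over this finite cover, at a cost of $o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The exponent in \eqref{eq:F} is $2(cN\cC(\sigma)+\sqrt c\,H_N(\sigma))-cN\|K\|_1$. Hence
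\begin{equation}\label{eq:ZF}
Z_N(c)\le\frac c2\|K\|_1+\frac12\cF_N(c)\le Z_N(c)+\frac12\log\kappa.
\end{equation}
Lemmas \ref{lem:F} and \ref{lem:graph} now give \eqref{eq:main1}.

Let $K$ be positive semidefinite. Since $\cC(u)=\frac12(1-1/\kappa)\|K\|_1$, the bound \eqref{eq:main2} will follow from Lemma \ref{lem:graph} and
\begin{equation}\label{eq:psd}
c\,\cC(u)+\sqrt c\,\cP(u)\le\liminf_NZ_N(c)\le\limsup_NZ_N(c)\le c\,\cC(u)+\sqrt c\,\cP(u)+\tfrac12\log\kappa.
\end{equation}
The lower bound follows from Lemma \ref{lem:laplace} and Theorem \ref{thm:parisi}.

For the upper bound, suppose first that $K$ is constant on the cells of a partition $\sS$. Use the centered model of Section \ref{sec:finite} with $d=u$ and $\beta=2\sqrt c$. Here $\Sigma_N'=\Sigma_N$ and $\ip{y_i}{\bar\sigma_i}=0$, and $H_N-\bar H_N$ is a centered variable not depending on $\sigma$. We have $\cC(\sigma)=\cC(u)-\frac12B(\sigma-u)$. Also $\ip{\tau_k}{\tau_{k'}}^2=(1-2/\kappa)\ip{\tau_k}{\tau_{k'}}+\ip\Gamma\Gamma$, so uniformly in $\sigma$,
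\[
\xi(R(\sigma,\sigma))-\xi(\Gamma)=\tfrac12\bigl(1-\tfrac2\kappa\bigr)B(\sigma-u)+o(1)\le\tfrac12B(\sigma-u)+o(1).
\]
With our choice of $\beta$, it follows that
\[
c\,\cC(\sigma)\le c\,\cC(u)-\sqrt c\,\frac\beta2\bigl(\xi(R(\sigma,\sigma))-\xi(\Gamma)\bigr)+o(1).
\]
Bounding the maximum by the free energy \eqref{eq:Lambda}, we obtain
\[
\limsup_NZ_N(c)\le c\,\cC(u)+\sqrt c\,\bigl(\Lambda(0)+\tfrac\beta2\xi(\Gamma)\bigr).
\]
The function $\Lambda$ is convex and invariant under permutations of the colors, so it is minimized at $0$. By Lemma \ref{lem:endpoint}, the right side equals $c\,\cC(u)+\sqrt c\,\cP_\beta^\sS$.

For a general positive semidefinite kernel, apply this to the kernels $K^n$ of Section \ref{sec:continuum}, which are again positive semidefinite. Let $n\to\infty$, using Lemmas \ref{lem:variance} and \ref{lem:converge}. We get $\limsup_NZ_N(c)\le c\,\cC(u)+\sqrt c\,\cP_\beta(u)$. By \eqref{eq:sandwich}, $\sqrt c\,\cP_\beta(u)\le\sqrt c\,\cP(u)+\frac12\log\kappa$, which proves \eqref{eq:psd}.
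\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
On the compact set $\sD_*$ we have $\cE^+=\cE^-=\cP$, so $\cP$ attains a maximum $\cP_*$ there. Lemma \ref{lem:laplace} gives $\liminf_NZ_N(c)\ge c\,\cC_*+\sqrt c\,\cP_*$. Let $d_c$ maximize $c\,\cC+\sqrt c\,\cE^+$. Since $\cE^+$ is bounded, $\cC(d_c)\to\cC_*$ as $c\to\infty$, so every limit point of $d_c$ lies in $\sD_*$. By upper semicontinuity, $\limsup_c\cE^+(d_c)\le\cP_*$. Thus $\limsup_NZ_N(c)\le c\,\cC_*+\sqrt c\,\cP_*+o(\sqrt c)$, and Lemma \ref{lem:graph} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) Let $K\equiv1$. Color the first half of the sites periodically. Give each remaining site the color that maximizes its interaction in $H_N$ with the first half. Its $\kappa$ options are independent Gaussians of variance $1/(2\kappa)+o(1)$, and the couplings within each half contribute zero on average. The resulting configuration converges to $u$ in probability. Hence, for standard Gaussians $g_1,\dots,g_\kappa$ and an absolute constant $a_0>0$,
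\[
\cP(u)=\cE^-(u)\ge\frac1{2\sqrt{2\kappa}}\E\max_{k\le\kappa}g_k\ge a_0\sqrt{\frac{\log\kappa}\kappa}.
\]
A cut cannot exceed the number of edges, so $M_N(c)\le c/2$. At $c=\kappa^2\cP(u)^2$, the approximation in \eqref{eq:main2} exceeds $c/2$ by
\[
\sqrt c\,\cP(u)-\frac c{2\kappa}=\frac{\kappa\cP(u)^2}2\ge\frac{a_0^2}2\log\kappa.
\]
By \eqref{eq:ZF} and \eqref{eq:psd}, the approximation in \eqref{eq:main1} is at least as large.

(2) Split $[0,1]$ into thirds $L_1,L_2,L_3$, and let $f:L_3\to(0,1]$ be measurable. Let $K$ be the symmetric kernel equal to $2$ on $L_1\times L_2$, to $1+f(x)$ on $L_3\times L_1$, to $1$ on $L_3\times L_2$, and to $0$ on each $L_j\times L_j$. Write a profile as $\frac12(1+\omega,1-\omega)$, and let $\omega_1,\omega_2$ be the averages of $\omega$ on $L_1,L_2$. Maximizing $\cC$ amounts to minimizing $\iint K(x,y)\omega(x)\omega(y)\de x\de y$. After optimizing on $L_3$, half of this quantity is
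\[
\frac29\,\omega_1\omega_2-\frac13\int_{L_3}\bigl|(1+f(x))\omega_1+\omega_2\bigr|\de x.
\]
This function is concave in each variable separately, and among the corners of the square it is minimal only at $\pm(1,-1)$. These are therefore its only minimizers. Since $f>0$, every maximizing profile gives one pure color to $L_1$ and the other to $L_2\cup L_3$. Such a profile has $\cP(d)=0$.

The corresponding cut has expected size $cN\cC_*+o(N)$. A vertex at $x\in L_3$ has $n_1$ neighbors in $L_1$ and $n_2$ in $L_2$. These numbers are independent and asymptotically Poisson, with means $c(1+f(x))/3$ and $c/3$. Moving the vertex to its better side gains $(n_2-n_1)_+$, and these gains add because $L_3$ spans no edges. By the central limit theorem, there is $a_1>0$ such that the expected gain is at least $a_1\sqrt c$ when $c$ is large and $f(x)\le c^{-1/2}$. Hence
\[
\liminf_NM_N(c)-c\,\cC_*\ge a_1\sqrt c\;\bigl|\{x\in L_3:f(x)\le c^{-1/2}\}\bigr|.
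\]
By the choice of $f$, the last measure can be made to tend to zero as slowly as we wish.
\end{proof}

\end{document}
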